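\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\BA}{\widetilde{S}^{/\!/}}
\newcommand{\lds}{\operatorname{lds}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounded affine permutations\\ avoiding long decreasing patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $k$, Madras and Troyka found the asymptotic number of bounded affine permutations of size $N$ that avoid the decreasing pattern of size $k+1$. We let $k$ grow with $N$. Their formula remains correct for $k=o(N^{1/5})$ and fails when $k$ has order $N^{1/5}$. We identify the missing factor and obtain an asymptotic formula for all $k\le N^{1/3}/\log N$. For instance, the factor is $\exp(-\sqrt{\pi k^5/8N})$ when $k=o(N^{1/4})$. For arbitrary $k$ we determine the count up to a factor $e^{o(N)}$, in terms of an explicit function of $k/\sqrt N$. We also show that the longest decreasing subsequence of a typical bounded affine permutation has length asymptotic to $\sqrt{2N}$.

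\medskip
\noindent\textbf{MSC classes:} 05A05 (primary), 05A16, 60C05, 60F10
\end{abstract}

\section{Introduction}

This paper builds on the work of Madras and Troyka \cite{MT1,MT2} on pattern avoidance with periodic boundary conditions. Terminology is collected in Section~\ref{sec.defs}.

Ordinary permutations that avoid a decreasing pattern have been counted in two regimes. Regev \cite{Reg} treated a fixed pattern. When the pattern grows with the permutation, the count is the distribution function in Ulam's problem; see \cite{LS,VK} for its typical range and \cite{Sep,DZ} for its tails. For affine permutations, whose patterns were first studied by Crites \cite{Cr}, the count was known only in the first regime.

\begin{defi}
A bijection $\sigma\colon\Z\to\Z$ is an \emph{affine permutation} of size $N$ if $\sigma(i+N)=\sigma(i)+N$ for every $i$ and $\sum_{i=1}^N(\sigma(i)-i)=0$. It is \emph{bounded} if, in addition, $\max_i|\sigma(i)-i|<N$.
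\end{defi}

Let $\BA_N$ be the set of bounded affine permutations of size $N$, and let $a(N,k)$ be the number of them that avoid $(k+1)\cdots21$. It is proved in \cite{MT1} that
\begin{equation}\label{eq.total}
|\BA_N|\sim\sqrt{\frac{3}{2\pi eN}}\;2^N N!\,.
\end{equation}
The main enumerative theorem of \cite{MT2} says that, for fixed $k$,
\begin{equation}\label{eq.MT}
a(N,k)\sim M(N,k):=k^{2N}\Big(\frac N{4\pi}\Big)^{(k-1)/2}\frac{Z_k^*}{k^{k/2}(k-1)!}\,,
\end{equation}
where $Z_k^*=\frac1{(k-1)!}\sum_{0\le j\le k/2}(-1)^j\binom kj(k-2j)^{k-1}$.

Our first main result (Theorem~\ref{thm.sharp}) extends \eqref{eq.MT} to growing $k$. For an explicit function $\Phi$, we prove that
\[
a(N,k)\sim M(N,k)\,\exp\!\big(-k\,\Phi(k^{3/2}/N^{1/2})\big)
\qquad\text{uniformly for }2\le k\le N^{1/3}/\log N .
\]
We also show that the exponent is correct to leading order for $k$ up to $N^{2/5}/\log N$. The proof of \eqref{eq.MT} in \cite{MT2} splits a permutation into $k$ periodic increasing subsequences and shows that these are usually far apart. That is no longer so when $k$ reaches $N^{1/5}$. We use the canonical splitting, whose parts never cross, and compare the parts with $k$ non-intersecting Brownian loops in an interval.

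Our second main result (Theorem~\ref{thm.ld}) covers every $k$, at exponential order. For an explicit function $J$,
\[
a(N,k)=k^{2N}\exp\!\big(-N J(k/\sqrt N)+o(N)\big)\qquad\text{uniformly for }k\ge1 .
\]
Thus the factor $k^{2N}$ in \eqref{eq.MT} gives the right exponential order precisely when $k=o(\sqrt N)$. The passage to the unrestricted count \eqref{eq.total} is complete at $k\sim\sqrt{2N}$ (Corollary~\ref{cor.lln}).

Several earlier ideas enter. The canonical splitting is a periodic form of Hammersley's lines \cite{Ham}. Non-intersecting Brownian paths describe ordinary permutations avoiding a fixed decreasing pattern \cite{HRS}, and Bornemann \cite{Born} examines the range of validity of Regev's formula, where the relevant scale is $N^{1/4}$. The exact identity behind our second theorem comes from the skew Robinson--Schensted correspondence \cite{SS,IMS} and the periodic Schur process \cite{Bor}. Lower tails for that process, with its decay parameter $q$ fixed, are found in \cite{DLM,CMR}; we need the limit $q\to1$ and a transfer to a band with hard walls. Functions closely related to $\Phi$ and $J$ arise from the Bethe ansatz for the exclusion process on a ring \cite{DL,DA} and for the five-vertex model \cite{GKW}. We do not use those results.

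\subsection{Definitions and notation}\label{sec.defs}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the supremum norm, $\osc$ for the supremum minus the infimum, and $e_k$ for the $k$th elementary symmetric function. The length of the longest decreasing subsequence of $\sigma$ is $\lds(\sigma)$. Thus $\sigma$ \emph{avoids} $(k+1)\cdots21$ when $\lds(\sigma)\le k$.

A \emph{configuration} is a set $\omega\subset\R^2$ that is invariant under translation by $(1,1)$ and has finitely many points in the strip $0\le x<1$. The number of these points is its \emph{size} $|\omega|$. Sums, products and means over $\omega$, and integrals of periodic functions, are taken over this strip. On configurations of size $N$, $\Vol$ is Lebesgue measure on unordered $N$-tuples of points of the strip. We discard the null set where two points share a coordinate. A sequence of points is \emph{decreasing} if each lies southeast of its predecessor, and this defines $\lds(\omega)$. The \emph{height} of $(x,y)$ is $y-x$.

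A \emph{line} is a configuration with $\lds=1$. Its \emph{profile} is $F(x)=y'-x$, where $(x',y')$ is its first point with $x'>x$. The profile has period $1$, and $F(x)+x$ is nondecreasing, so $\osc F\le1$. Between consecutive points, $F$ falls with slope $-1$ towards the height of the next point. In particular, the heights on a line differ by at most $1$.

\section{Avoiding a long decreasing pattern: Enumeration}\label{sec.sharp}

The \emph{rank} of a point of $\omega$ is the length of the longest decreasing sequence that starts there. The rank classes are used in \cite{MT2} to show that a splitting into increasing subsequences exists. We need to know exactly which splittings arise from them.

\begin{prop}\label{prop.rank}
Taking rank classes is a bijection from configurations with $\lds=k$ to $k$-tuples of lines whose profiles satisfy $F_1<\dots<F_k$ everywhere.
\end{prop}

\begin{proof}
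For lines $\Gamma_r$ and $\Gamma_{r+1}$, the inequality $F_r<F_{r+1}$ says that every point of $\Gamma_{r+1}$ has a point of $\Gamma_r$ to its southeast. Rank classes are lines with this property. Conversely, suppose that $\Gamma_1,\dots,\Gamma_k$ have the property, and let $p\in\Gamma_r$. Then $p$ has rank at least $r$ in their union. If a point of $\Gamma_j$ with $j\ge r$ lay southeast of $p$, then by descending from it we would find a point of $\Gamma_r$ southeast of $p$, which is impossible. So the index falls strictly along every decreasing sequence, and $p$ has rank $r$.
\end{proof}

For $z>0$ and $\theta>0$, put $y=\sqrt\pi\,\theta$ and define
\begin{equation}\label{eq.Phi}
f(z)=\frac2{\sqrt\pi}\int_0^\infty\log(1+ze^{-x^2})\,dx,\qquad
\Phi(\theta)=1+\max_{z>0}\Big(\log\frac zy-\frac{f(z)}y\Big).
\end{equation}
Here is our first main theorem.

\begin{thm}\label{thm.sharp}
Let $\theta=k^{3/2}/N^{1/2}$. The following hold uniformly in $k$ as $N\to\infty$.

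\noindent(a) If $2\le k\le N^{1/3}/\log N$, then
\[
a(N,k)=M(N,k)\exp\!\big(-k\Phi(\theta)+O(\theta\sqrt{\log N})\big).
\]
The error term in the exponent is $O(1/\log N)$.

\noindent(b) If $N^{1/3}/\log N\le k\le N^{2/5}/\log N$, then $\log\big(a(N,k)/M(N,k)\big)\sim-k\Phi(\theta)$.
\end{thm}

\begin{rem}\label{rem.Phi}
The maximum in \eqref{eq.Phi} is attained where $zf'(z)=y$, and $\Phi>0$ because $f(z)<z$. For small $z$ we have $f(z)=\sum_{m\ge1}(-1)^{m-1}m^{-3/2}z^m$, and for large $z$ we have $f(z)\sim\frac4{3\sqrt\pi}(\log z)^{3/2}$. Hence $\Phi$ is analytic at $0$, and
\[
\Phi(\theta)=\sqrt{\frac\pi8}\,\theta+\pi\Big(\frac14-\frac1{3\sqrt3}\Big)\theta^2+O(\theta^3)\quad(\theta\to0),
\qquad
\Phi(\theta)\sim\frac{\pi^2\theta^2}{12}\quad(\theta\to\infty).
\]
In particular, $\Phi(\theta)$ lies between two positive multiples of $\theta+\theta^2$.
\end{rem}

For instance, when $k=o(N^{1/4})$ the theorem gives
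\[
a(N,k)\sim M(N,k)\exp\!\big(-\sqrt{\pi k^5/8N}\,\big).
\]
So \eqref{eq.MT} holds for $k=o(N^{1/5})$, and it is wrong by the factor $\exp(-\sqrt{\pi b^5/8})$ when $k\sim bN^{1/5}$.

Throughout this section we write
\[
n=N/k,\qquad s=2/n,\qquad \Theta=k(1+\theta^2)=k+k^4/N .
\]

\subsection{The setup}

We first pass from permutations to configurations. A \emph{frame} of size $N$ is a pair of increasing sequences $(x_i)_{i\in\Z}$, $(y_i)_{i\in\Z}$ such that
\[
x_{i+N}=x_i+1,\qquad y_{i+N}=y_i+1,\qquad x_0<0\le x_1,\qquad \sum_{i=1}^Nx_i=\sum_{i=1}^Ny_i .
\]
In a \emph{random frame}, $x_1,\dots,x_N$ are the order statistics of $N$ independent uniform variables on $[0,1]$. Independently, the $N$ gaps $y_{i+1}-y_i$ are uniform on the simplex.

\begin{lemma}\label{lem.frame}
Associate the configuration $\{(x_i,\,y_{\sigma(i)}+h):i\in\Z\}$ with an affine permutation $\sigma$ of size $N$, a frame, and a real number $h$. This is a bijection onto the configurations of size $N$. The configuration has mean height $h$ and the same $\lds$ as $\sigma$. Moreover $N!\,(N-1)!\,\Vol$ corresponds to the product of counting measure, the law of a random frame, and $dh$.
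\end{lemma}

\begin{proof}
List the abscissas of a configuration as $x_i$ and its ordinates, in increasing order, as $y_j'$. The points define a periodic bijection $\sigma$ of $\Z$. The sum $\sum_{i=1}^N(\sigma(i)-i)$ is a multiple of $N$, and it changes by $N$ when the indexing of the ordinates is shifted by $1$. So exactly one indexing makes $\sigma$ an affine permutation. For that indexing, $\sum_{i=1}^N y'_{\sigma(i)}=\sum_{j=1}^N y'_j$, so $y_j=y_j'-h$ completes a frame when $h$ is the mean height. Replacing $y'_1,\dots,y'_N$ by $N-1$ gaps and $h$ has Jacobian $1$. The two simplices have volumes $1/N!$ and $1/(N-1)!$.
\end{proof}

The \emph{discrepancy} of a frame is $D=\osc_i(x_i-i/N)+\osc_j(y_j-j/N)$, which is at most $2$. These two periodic sequences have equal means. Together with the Dvoretzky--Kiefer--Wolfowitz inequality, this gives
\begin{equation}\label{eq.D}
\Big|y_j-x_i-\frac{j-i}N\Big|\le D,\qquad \Pr(D>\eps)\le Ce^{-cN\eps^2}.
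\end{equation}
Let $b(L)$ count the affine permutations of size $N$ with $\lds(\sigma)=k$ and $\max_i|\sigma(i)-i|<LN$. Its continuous counterpart is
\[
V(L)=\sum_{\sigma:\ \lds(\sigma)=k}\Pr\big(\max_i|y_{\sigma(i)}-x_i|<L\big).
\]
By \eqref{eq.D} we have $b(L)\le V(L+2)$, and for $0<\eps<1$,
\begin{equation}\label{eq.sandwich}
V(1-\eps)-\Pr(D>\eps)\,V(5)\;\le\; b(1)\;\le\;\frac{V(1+\eps)}{\Pr(D\le\eps)} .
\end{equation}

Next we split $V(L)$ into lines. By Lemma~\ref{lem.frame}, a line is a frame together with a vertical offset. Write the profile of the $r$th line as $F_r=h_r+\phi_r$ with $\int_0^1\phi_r=0$. Then $\phi_r$ depends only on the frame, and we may use $h_r$ as the offset. Let
\[
W=\sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k=N}}\frac{N!\,(N-1)!}{\prod_r n_r!\,(n_r-1)!}\,.
\]
Choose $(n_1,\dots,n_k)$ with probability proportional to its summand, and then choose independent random frames of these sizes. We measure sets of offsets $(h_1,\dots,h_k)$, modulo a common translation, by $\prod_{r<k}d(h_{r+1}-h_r)$. Let $v(L)$ be the measure of the offsets for which $F_1<\dots<F_k$ and every height is within $L$ of the mean height of all $N$ points. Proposition~\ref{prop.rank} and Lemma~\ref{lem.frame} give
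\begin{equation}\label{eq.VW}
V(L)=W\,\Ex\,v(L).
\end{equation}
These offsets satisfy $h_1<\dots<h_k\le h_1+2L+2$, so
\begin{equation}\label{eq.crudev}
v(L)\le C^k/k!\qquad(L\le 10).
\end{equation}
Also $W\le k^{2N}N^k$. Using $b(1)\le V(3)$ and summing over the possible values of $\lds$, we obtain
\begin{equation}\label{eq.crude}
a(N,k)\le k^{2N}(CN)^k\qquad\text{for all }N,k\ge1 .
\end{equation}

\begin{lemma}\label{lem.W}
For $2\le k\le N^{2/5}$, we have
$W=k^{2N}(n/4\pi)^{k/2}\sqrt{4\pi/N}\,\big(1+O(k/\sqrt N)\big)$.
\end{lemma}

\begin{proof}
In terms of the modified Bessel function, $\sum_{m\ge1}w^{2m}/(m!\,(m-1)!)=wI_1(2w)$. Therefore
\[
W=\frac{N!\,(N-1)!}{2\pi\, n^{2N}}\int_{-\pi}^{\pi}\big(wI_1(2w)\big)^ke^{-iN\vartheta}\,d\vartheta,
\qquad w=ne^{i\vartheta/2}.
\]
For $|\vartheta|>\pi/2$ we have $|wI_1(2w)|\le ne^{\sqrt2\,n}$, so this range is negligible. For $|\vartheta|\le\pi/2$ we have $wI_1(2w)=\sqrt{w/4\pi}\,e^{2w}(1+O(1/n))$. The integrand there has modulus at most $C(n/4\pi)^{k/2}e^{2N-cN\vartheta^2}$ and equals
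\[
(n/4\pi)^{k/2}\exp\!\big(2N-N\vartheta^2/4+O(k|\vartheta|+N|\vartheta|^3+k^2/N)\big).
\]
Laplace's method and Stirling's formula finish the proof.
\end{proof}

Let $\varrho$ be the density of the mean of $k$ independent uniform variables on $[-1,1]$. As noted in \cite{MT2}, $Z_k^*$ is a value of the Irwin--Hall density; in our normalization, $\varrho(0)=kZ_k^*/2^k$. Thus Lemma~\ref{lem.W} says that
\begin{equation}\label{eq.WM}
W\,\varrho(0)\,2^k/k!=M(N,k)\big(1+O(k/\sqrt N)\big).
\end{equation}

\subsection{Non-intersecting Brownian loops}

A \emph{Brownian loop} is a standard Brownian bridge on $[0,1]$ minus its integral. Let $\beta_1,\dots,\beta_k$ be independent Brownian loops, and consider the condition
\begin{equation}\label{eq.order}
-L<h_1+\sqrt s\,\beta_1<\dots<h_k+\sqrt s\,\beta_k<L\qquad\text{on }[0,1].
\end{equation}
Let $U^\circ(L)$ be the expected volume of the set of $h\in\R^k$ satisfying \eqref{eq.order}. Put $\bar h=\frac1k\sum h_r$. Let $u(L)$ be the measure of the slice $\bar h=0$ of this set, with respect to $\prod_{r<k}d(h_{r+1}-h_r)$, and let $U(L)=\Ex\,u(L)$. This is the Brownian analogue of $\Ex\,v(L)$.

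In this subsection $k\ge2$ and $s>0$ are arbitrary, and $\theta=k\sqrt{s/2}$, which agrees with our earlier notation. The symbol $\mathrm{err}$ stands for a quantity that is always $O(\log k+\theta^2)$, and is $O(\theta)$ when $\theta$ is below a small absolute constant.

\begin{lemma}\label{lem.Uo}
We have $U^\circ(1)=(2^k/k!)\exp(-k\Phi(\theta)+\mathrm{err})$.
\end{lemma}

\begin{proof}
Shifting each $h_r$ lets us replace the loops by bridges. Brownian motion of variance $s$, killed on leaving $(-1,1)$, has a time-one kernel with eigenvalues $q_j=e^{-\tau j^2}$ $(j\ge1)$, where $\tau=\pi^2s/8$. By the Karlin--McGregor formula \cite{KM}, the probability of \eqref{eq.order} is $(2\pi s)^{k/2}$ times the determinant of this kernel at the points $h_1,\dots,h_k$. Integrating over ordered $h$ gives
\[
U^\circ(1)=(2/p)^k\,e_k(q_1,q_2,\dots),\qquad\text{where }p=\sqrt{2/\pi s}=k/(\sqrt\pi\,\theta).
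\]
For $z>0$, let $X$ be a sum of independent Bernoulli variables with means $\pi_j=zq_j/(1+zq_j)$. Then
\[
e_k(q)=z^{-k}\prod_j(1+zq_j)\cdot\Pr(X=k).
\]
Comparison of sums with integrals shows that
\[
0\le pf(z)-\sum_j\log(1+zq_j)\le\log(1+z),\qquad 0\le pzf'(z)-\Ex X\le z .
\]
By \eqref{eq.Phi}, the minimum of $z^{-k}e^{pf(z)}$ is $(ep/k)^ke^{-k\Phi(\theta)}$, and it is attained where $pzf'(z)=k$.

Suppose that $\theta$ is small, and take this minimizing $z$. Then $z=O(\theta)$, $\Ex X=k+O(z)$ and $\sum\pi_j^2\le zk$. With $w=e^{i\vartheta}-1$, we get
\[
\big|\Ex e^{i\vartheta X}-e^{kw}\big|\le Cz\,(|w|+k|w|^2)\,e^{-k|w|^2/4}.
\]
Fourier inversion yields $\Pr(X=k)=(1+O(\theta))\,k^ke^{-k}/k!$, which proves the lemma for small $\theta$.

For general $\theta$, the same $z$ and the bound $\Pr(X=k)\le1$ give the upper estimate. For the lower estimate, choose $z$ so that $\Ex X=k$. An integer mean of a sum of independent Bernoulli variables is a mode (see \cite{Dar}; infinite sums follow by truncation). Since the variance is at most $k$, we get $\Pr(X=k)\ge c/\sqrt k$. Finally $\log z\le4\tau k^2=\pi^2\theta^2$, since otherwise $\pi_j>1/2$ for all $j\le 2k$.
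\end{proof}

\begin{lemma}\label{lem.U}
(a) We have $U(1)=\varrho(0)\,(2^k/k!)\exp(-k\Phi(\theta)+\mathrm{err})$.

\noindent(b) For $1/2\le L\le10$ we have $U(L)\ge e^{-C\Theta}/k!$ and $u(L)\le C^k/k!$. The function $\log U$ is $C\Theta$-Lipschitz on $[3/4,\infty)$.
\end{lemma}

\begin{proof}
Put $\beta_0=\beta_{k+1}=0$ and $g_j=\max(\beta_j-\beta_{j+1})\ge0$ for $0\le j\le k$. Define
\[
\ell=2L-\sqrt s\sum_{j=0}^kg_j,\qquad T=\sum_{j=0}^k\Big(\frac12-\frac jk\Big)g_j .
\]
Condition \eqref{eq.order} says that $h_r=-L+\sqrt s\,(g_0+\dots+g_{r-1})+u_r$ with $0<u_1<\dots<u_k<\ell$. Then $\bar h=\bar u-\ell/2+\sqrt s\,T$. Therefore
\begin{equation}\label{eq.rods}
U^\circ(L)=\frac{\Ex\,\ell_+^k}{k!},\qquad
\frac{U(L)}{U^\circ(L)}=\widetilde\Ex\Big[\frac2\ell\,\varrho\Big(\frac{2\sqrt s\,T}{\ell}\Big)\Big],
\end{equation}
where $\widetilde\Ex$ refers to the law of the loops reweighted by $\ell_+^k$.

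We use two theorems on log-concavity. Marginals of log-concave functions are log-concave \cite{Pre}. If a probability measure has a log-concave density with respect to standard Gaussian measure, then every $1$-Lipschitz function has variance at most $1$ \cite{BL}. We apply these to truncations of the series
\[
\beta(x)=\sum_{m\ge1}\frac{\xi_m\cos2\pi mx+\xi_m'\sin2\pi mx}{\sqrt2\,\pi m},
\]
whose coefficients are independent standard normal variables. The series converges uniformly almost surely, so bounded convergence lets us pass to the limit.

Condition \eqref{eq.order} is convex in $(h,\beta,L)$. So the expected measure of the slice $\bar h=z$ is log-concave in $(L,z)$. It is even in $z$, vanishes for $|z|\ge L$, and has integral $U^\circ(L)$ over $z$. It follows that $\log U$ is concave and that $U(L)\ge U^\circ(L)/2L$. After rescaling, Lemma~\ref{lem.Uo} and Remark~\ref{rem.Phi} give $U^\circ(1/2)\ge e^{-C\Theta}/k!$. Also $u(L)\le(2L)^{k-1}/(k-1)!$. These bounds, and the fact that $\log U$ is increasing and concave, prove (b).

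For (a), take $L=1$. By H\"older's inequality, $\widetilde\Ex[1/\ell]\le(\Ex\,\ell_+^k)^{-1/k}$, which is at most $e^{C(1+\theta^2)}$. Since $1/2\le\varrho(0)=\max\varrho\le k$, the ratio in \eqref{eq.rods} is $\varrho(0)\,e^{O(\log k+\theta^2)}$.

Now let $\theta$ be small. Then $(\Ex\,\ell_+^k)^{1/k}\ge\Ex\,\ell\ge2-C\theta$, so $\widetilde\Ex[2/\ell]=1+O(\theta)$. This gives the required upper bound on the ratio. Since $\ell\le2$, it also shows that the event $\ell<1$ has reweighted probability $O(\theta)$.

The symmetry $\beta_r\mapsto-\beta_{k+1-r}$ fixes $\ell$ and negates $T$, so $\widetilde\Ex\,T=0$. The weight $\ell_+^k$ is log-concave. A change $\delta\beta$ in the loops changes $T$ by at most $\sum_r\|\delta\beta_r\|$, so $T$ is $\sqrt k$-Lipschitz in the Gaussian coefficients. Hence $\widetilde\Ex|T|\le\sqrt k$. Finally, $\varrho(0)\ge c\sqrt k$ by Chebyshev's inequality, and $|\varrho'|\le Ck$ by Fourier inversion (directly, if $k=2$). So $\varrho(x)\ge\varrho(0)(1-C\sqrt k\,|x|)$. Restricting \eqref{eq.rods} to $\ell\ge1$, we find that the ratio is at least $\varrho(0)(1-O(\theta)-Ck\sqrt s)=\varrho(0)(1-O(\theta))$.
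\end{proof}

\subsection{Comparing lines with loops}

Write $Z=O_\psi(b)$ if $\Ex\exp(|Z|/Cb)\le2$. Such bounds add. A product of two variables with uniformly sub-Gaussian tails is $O_\psi(1)$, and a maximum of $O(m)$ variables that are $O_\psi(1)$ is $O_\psi(\log m)$. The next lemma is similar to known approximations for weighted empirical processes \cite{Hor}. We prove the form we need.

\begin{lemma}\label{lem.couple}
Let $m\ge2$. A random frame of size $m$, with centred profile $\phi$, can be coupled with a Brownian loop $\beta$ so that
\[
\zeta:=m\,\big\|\phi-\sqrt{2/m}\,\beta\big\|+m\max_i(x_{i+1}-x_i)=O_\psi(\log^2m).
\]
\end{lemma}

\begin{proof}
The largest gap exceeds $g$ with probability at most $m(1-g)^{m-1}$, which handles the second term. Let $\chi(x)$ count the $x_i$ in $[0,x]$. Let $S_j$ be the partial sums of standard exponential variables, independent of $\chi$. We may take
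\[
\phi(x)-\phi(0)=S_{\chi(x)}/S_m-x\qquad(0\le x\le1).
\]
The theorems of Koml\'os, Major and Tusn\'ady \cite{KMT} provide a Brownian motion $B_0$ and a Brownian bridge $B_1$ with
\[
\max_{j\le m}|S_j-j-B_0(j)|=O_\psi(\log m),\qquad
\sup_x|\chi(x)-mx-\sqrt m\,B_1(x)|=O_\psi(\log m).
\]
We take $(S,B_0)$ independent of $(\chi,B_1)$.

Put $Y=B_0\circ\chi$. We construct a bridge $B_2$, independent of $B_1$, such that
\begin{equation}\label{eq.B2}
\sup_x|Y(x)-xY(1)-\sqrt m\,B_2(x)|=O_\psi(\log^2m).
\end{equation}
Let $I$ be a dyadic interval with halves $I'$ and $I''$, and let $m_I,m',m''$ be the increments of $\chi$ on these three intervals. Write $Y(I)$ for the increment of $Y$ on $I$. Given $(\chi,B_1)$,
\[
Y(I')-Y(I'')=\frac{m'-m''}{m_I}\,Y(I)+2\sqrt{\frac{m'm''}{m_I}}\;Z_I ,
\]
where the $Z_I$ are independent standard normal variables. Here $0/0=0$, and we use a fresh variable $Z_I$ when its coefficient vanishes. L\'evy's construction gives a bridge $B_2$ with $B_2(I')-B_2(I'')=\sqrt{|I|}\,Z_I$, and $B_2$ is independent of $B_1$. For $R=Y-\sqrt m\,B_2$ we have
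\[
|R(I')-R(I'')|\le\frac{|m'-m''|}{\sqrt{m_I}}\Big(\frac{|Y(I)|}{\sqrt{m_I}}+|Z_I|\Big)+\big|\sqrt{m_I}-\sqrt{m|I|}\big|\,|Z_I| .
\]
Every factor on the right is uniformly sub-Gaussian, by the binomial Chernoff bounds. So the left side is $O_\psi(1)$.

At dyadic points of level $\lceil\log_2m\rceil$, the function $R(x)-xR(1)$ is a sum of one tent function from each coarser level, of height $|R(I')-R(I'')|/2$. Its maximum over these points is therefore $O_\psi(\log^2m)$. On an interval $I$ of the last level, the oscillation of $Y$ is at most $\sqrt{m_I}$ times a sub-Gaussian variable, and $\sqrt{m_I}$ is itself sub-Gaussian. So $\osc_I R=O_\psi(1)$, and \eqref{eq.B2} follows.

Combining the three approximations gives, uniformly in $x$,
\[
S_m\,(\phi(x)-\phi(0))=\sqrt m\,(B_1+B_2)(x)+O_\psi(\log^2m).
\]
We have $\osc\phi\le\min(1,2D+1/m)$, so $\sqrt m\,\osc\phi$ is sub-Gaussian by \eqref{eq.D}. Since $S_m-m=B_0(m)+O_\psi(\log m)$, replacing $S_m$ by $m$ costs $O_\psi(\log m)$. Now subtract the integrals of both sides, and let $\beta$ be the loop obtained from the bridge $(B_1+B_2)/\sqrt2$.
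\end{proof}

\begin{prop}\label{prop.compare}
Fix $A\ge1$, let $2\le k\le N^{2/5}/\log N$, and put
\[
K=A\Theta+\log N,\qquad \eps=C_0\Big(\sqrt{K/N}+\frac{kK\log^2N}N\Big),
\]
where $C_0$ is a sufficiently large absolute constant. Then $\eps\to0$, and for large $N$ and $L\le5$,
\[
\Ex\,v(L)\le U(L+\eps)+e^{-K}C^k/k!,\qquad U(L)\le\Ex\,v(L+\eps)+e^{-K}C^k/k!\,.
\]
\end{prop}

\begin{proof}
The bound on $k$ gives $K/n=O(\log^{-5}N)$, so $\eps\to0$. Given the sizes $n_r$, couple each frame independently with a loop $\beta_r$ as in Lemma~\ref{lem.couple} (arbitrarily if $n_r=1$). The loops are then independent of one another and of the sizes. Let $\eps_r$ be $\|\phi_r-\sqrt s\,\beta_r\|$ plus the largest gap between abscissas in the $r$th frame, and put
\[
\mathcal E=\sum_r\eps_r+\frac1N\sum_r|n_r-n|+\frac{\sqrt s}k\sum_r\|\beta_r\| .
\]

We claim that if $\mathcal E\le1$, then $v(L)\le u(L+C\mathcal E)$ and $u(L)\le v(L+C\mathcal E)$. Increase each $h_r$ by $\eps_r+2\sum_{j<r}\eps_j$. This translation preserves measure and moves each offset by at most $2\mathcal E$. If either of the families $(h_r+\phi_r)$ and $(h_r+\sqrt s\,\beta_r)$ is ordered before the translation, then the other is ordered after it. When the profiles are ordered, the least height is $\inf F_1$, and the greatest height is within $\eps_k$ of $\sup F_k$. The mean height differs from $\bar h$ by at most
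\[
\sum_r\Big|\frac{n_r}N-\frac1k\Big|\,|h_r-h_1|+\sum_r\frac{n_r}N\|\phi_r\|\le C\mathcal E,
\]
because $|h_r-h_1|\le C$ and $\|\phi_r\|\le1$. This proves the claim.

It remains to bound $\mathcal E$. Let $\mathrm{po}$ be the Poisson mass function with mean $n$. Since $m\,\mathrm{po}(m)\le C\sqrt n$, Lemma~\ref{lem.W} shows that the sizes $(n_1,\dots,n_k)$ have probability at most $C^k\sqrt N\prod_r\mathrm{po}(n_r)$. For a Poisson variable $\nu$ with mean $n$, we have $\min((\nu-n)^2/n,\,n)=O_\psi(1)$. Also $\|\beta_r\|^2=O_\psi(1)$. Since $k+\log N\le K=o(n)$, exponential Markov inequalities show that, with probability at least $1-e^{-K}$,
\[
\sum_r\frac{(n_r-n)^2}n\le CK,\qquad\sum_r\|\beta_r\|^2\le CK,\qquad\sum_r\zeta_r\le CK\log^2N .
\]
On this event every $n_r$ lies in $[n/2,2n]$, and
\[
\eps_r\le\frac{\zeta_r}{n_r}+\big|\sqrt{2/n_r}-\sqrt s\,\big|\,\|\beta_r\|\le\frac Cn\Big(\zeta_r+\frac{(n_r-n)^2}n+\|\beta_r\|^2\Big).
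\]
By Cauchy--Schwarz, the other two terms of $\mathcal E$ are $O(\sqrt{K/N})$. Hence $C\mathcal E\le\eps$ on this event. On its complement we use \eqref{eq.crudev} and Lemma~\ref{lem.U}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
By Lemma~\ref{lem.U}(b), we can fix $A$ so that each term $e^{-K}C^k/k!$ is at most $U(3/4)/N$. We take $C_0$ large enough that $\Pr(D>\eps)\le e^{-K}$. Equations \eqref{eq.sandwich}--\eqref{eq.crudev}, Proposition~\ref{prop.compare} and the Lipschitz bound on $\log U$ then give
\[
b(1)=W\,U(1)\exp\!\big(O(\Theta\eps+1/N)\big).
\]
Now $a(N,k)=b(1)+a(N,k-1)$. By \eqref{eq.crude}, Lemma~\ref{lem.W} and Lemma~\ref{lem.U}(b), the ratio of $a(N,k-1)$ to $b(1)$ is at most $\exp(-2n+C\Theta+Ck\log N)\le1/N$. So \eqref{eq.WM} and Lemma~\ref{lem.U}(a) yield
\[
\log\frac{a(N,k)}{M(N,k)}=-k\Phi(\theta)+\mathrm{err}+O(\Theta\eps+k/\sqrt N).
\]
In case (a) we have $\theta\le\log^{-3/2}N$, $\Theta\le2k$ and $K=O(k+\log N)$. Hence
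\[
\Theta\eps=O\big(\theta\sqrt{\log N}+\theta^2\log^2N+k^2\log^3N/N\big)=O(\theta\sqrt{\log N}).
\]
In case (b) we have $\eps=o(1)$, and $\eps=o(\theta)$ when $\theta\le1$. So all the errors are $o(k\theta+k\theta^2)$, and Remark~\ref{rem.Phi} completes the proof.
\end{proof}

\section{Large deviations}\label{sec.ld}

We now allow $k$ to be arbitrary. Section~\ref{sec.overview} states the result and outlines its proof. Section~\ref{sec.pressure} computes a free energy, and the remaining subsections derive the count from it.

\subsection{Overview and statement of the main result}\label{sec.overview}

For $0<\alpha<\pi$, put $d=\alpha(\pi-\alpha)+\sin^2\alpha$ and define
\begin{equation}\label{eq.J}
x=\sqrt{\frac{2\pi\sin^2\alpha}{(\pi-\alpha)\,d}}\,,\qquad
J(x)=\frac{(\pi-\alpha)(\alpha-\sin\alpha\cos\alpha)}{d}+2\log\frac{\pi\sin\alpha}{d}\,.
\end{equation}
As $\alpha$ runs from $0$ to $\pi$, $x$ increases from $0$ to $\sqrt2$. We extend $J$ continuously by setting $J(0)=0$ and $J(x)=1+\log(x^2/2)$ for $x\ge\sqrt2$.

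\begin{thm}\label{thm.ld}
As $N\to\infty$, uniformly over all $k\ge1$,
\[
a(N,k)=k^{2N}\exp\!\big(-NJ(k/\sqrt N)+o(N)\big).
\]
\end{thm}

\begin{cor}\label{cor.lln}
If $\sigma$ is uniform on $\BA_N$, then $\lds(\sigma)/\sqrt N\to\sqrt2$ in probability. In particular, $a(N,k)\sim|\BA_N|$ whenever $\liminf k/\sqrt N>\sqrt2$.
\end{cor}

\begin{rem}
As $x\to0$ we have $J(x)\sim\pi^2x^4/12$. So $NJ(k/\sqrt N)\sim\pi^2k^4/12N$, which matches $k\Phi(\theta)$ for large $\theta$, although the two are derived by different methods. For $N^{2/5}/\log N<k=o(\sqrt N)$ we prove only that $a(N,k)=k^{2N}e^{o(N)}$.
\end{rem}

The proof has three steps.

\noindent\underline{Step 1}. We penalize configurations by $e^{-\mu\lds}$ and find the free energy per unit height of a tall band. An exact formula is available when the density of points decays geometrically with height. If the decay is slow, that formula gives an integral of the free energy, which we then differentiate.

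\noindent\underline{Step 2}. Supermultiplicativity converts this into an upper bound on $a(N,k)$.

\noindent\underline{Step 3}. For the lower bound, we cut tall configurations open and glue many of them side by side without increasing $\lds$.

\subsection{The free energy}\label{sec.pressure}

Fix $\mu>0$. For an integrable function $w\ge0$ that is invariant under translation by $(1,1)$, define
\[
\Xi[w]=\int e^{-\mu\lds(\omega)}\prod_{p\in\omega}w(p)\;d\Vol(\omega),
\]
where the integral includes all sizes. This increases with $w$, and $1\le\Xi[w]\le e^{\int w}$.

\begin{lemma}\label{lem.cut}
Let $L>1$. Let $w_i$ be the restriction of $w$ to heights in $[iL,(i+1)L)$, and let $w_*$ be its restriction to heights in $\bigcup_i[iL,iL+1)$. Then
\[
\prod_i\Xi[w_i]\le\Xi[w]\le e^{\int w_*}\prod_i\Xi[w_i].
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\lds$ is subadditive under unions. For the second, delete the points with heights in $\bigcup_i[iL,iL+1)$. Each rank class of $\omega$ is a line, so it meets at most one of the remaining bands. Hence the values of $\lds$ in these bands add up to at most $\lds(\omega)$. The deleted points contribute at most $e^{\int w_*}$.
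\end{proof}

Write $\Xi_L(t,\mu)$ for $\Xi[w]$ when $w=t^2$ at heights in $[0,L)$ and $w=0$ elsewhere. This is supermultiplicative in $L$, so the limit $P(t,\mu)=\lim_{L\to\infty}L^{-1}\log\Xi_L(t,\mu)$ exists. It is nondecreasing in $t$ and lies in $[0,t^2]$. Lemma~\ref{lem.cut} gives
\begin{equation}\label{eq.XiP}
LP(t,\mu)-t^2\le\log\Xi_L(t,\mu)\le LP(t,\mu).
\end{equation}

Now let $q=e^{-\eps}$. For integers $j\ge0$, call $[0,1)\times[j,j+1)$ \emph{block} $j$. Let $w_q$ be the periodic function that equals $t^2q^j$ on block $j$ and vanishes on the rest of the strip $0\le x<1$. It vanishes at heights below $-1$, and at a height $h\ge1$ it lies between $t^2q^{h+1}$ and $t^2q^{h-1}$. Lemma~\ref{lem.cut} and \eqref{eq.XiP} compare $\eps\log\Xi[w_q]$ with a Riemann sum, with error $O(t^2/L)+o(1)$. Letting $\eps\to0$ and then $L\to\infty$, we get
\begin{equation}\label{eq.riemann}
\lim_{\eps\to0}\eps\log\Xi[w_q]=\int_0^\infty P(te^{-\xi/2},\mu)\,d\xi=2\int_0^tP(t',\mu)\,\frac{dt'}{t'} .
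\end{equation}

The next identity is a form of the correspondence of Sagan and Stanley \cite{SS}; see also \cite{IMS}. We include a proof by growth diagrams. Let $A$ be the matrix
\[
A_{ij}=q^{(i+j)/2}I_{i-j}(2t)\qquad(i,j\ge0).
\]
The Bessel functions $I_m(2t)$ are the Fourier coefficients of $e^{2t\cos\vartheta}$. So $A$ is a positive trace-class operator, with eigenvalues $e^{2t}\ge a_1\ge a_2\ge\cdots$.

\begin{lemma}\label{lem.growth}
Let $Y_k=q^{-\binom k2}e_k(a_1,a_2,\dots)$. Then
\[
\Xi[w_q]\prod_{i\ge0}(1-e^{-\mu}q^i)^{-1}=\sum_{k\ge0}e^{-\mu k}\,Y_k .
\]
The sequence $Y_k$ is nondecreasing and bounded by $e^{t^2/(1-q)}\prod_{i\ge1}(1-q^i)^{-1}$.
\end{lemma}

\begin{proof}
Fix a size $m$. Divide each block, and each of its translates by multiples of $(1,1)$, into $m\times m$ cells. The relative order of the coordinates of a configuration determines a periodic marking of cells with one mark in each row and each column. Each marking accounts for volume $1/m!^2$.

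We label the corners of cells by partitions, so that each step south or east adds at most one box. We recall Fomin's local rule \cite[Sec.~7.13]{St}. Given the northeast and southwest labels of a cell, it matches the possible southeast labels bijectively with the possible pairs consisting of a northwest label and a choice of whether the cell is marked. A mark is allowed only if neither the top edge nor the left edge adds a box. The bottom edge adds a box exactly when the top edge does or the cell is marked, and likewise for the right and left edges. The first part of the southeast label is the larger of the first parts of its two neighbours, plus $1$ if the cell is marked.

Given a marking and a partition $\nu$, label all sufficiently high corners by $\nu$ and apply the rule towards the southeast. The labels are periodic. So the bottom and right sides of block $0$ carry two standard tableaux of one skew shape $\lambda/\eta$ with $m$ boxes. Every decreasing sequence can be translated to end in the strip $0\le x<1$. Hence the recursion for first parts gives $\lambda_1=\nu_1+\lds$.

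Conversely, start from two such tableaux and run the rule backwards, one block at a time, using periodicity. The size of the label at $(0,j)$ exceeds that at $(0,j+1)$ by the number of columns with no mark in blocks $0,\dots,j$. Sizes are nonnegative, so every column is eventually marked, and then so is every row. Beyond that point the labels equal a constant $\nu$. Thus the construction is a bijection. Summing the size differences shows that $|\eta|-|\nu|$ is the sum of the block numbers of the marks.

Let $f^{\lambda/\eta}$ be the number of standard tableaux of shape $\lambda/\eta$. Since $\sum_\nu q^{|\nu|}e^{-\mu\nu_1}=\prod_{i\ge1}(1-e^{-\mu}q^i)^{-1}$, the bijection proves all assertions of the lemma with $Y_k$ replaced by
\[
\sum_{\eta\subseteq\lambda,\ \lambda_1\le k}q^{|\eta|}\bigg(\frac{t^{|\lambda/\eta|}f^{\lambda/\eta}}{|\lambda/\eta|!}\bigg)^{2}.
\]
Transpose the partitions, and put $l_i=\lambda_i+k-i$ and $r_i=\eta_i+k-i$ for $1\le i\le k$. By Aitken's formula \cite[Cor.~7.16.3]{St}, the expression in parentheses is $\det[t^{l_i-r_j}/(l_i-r_j)!]$. By Cauchy--Binet, the sum of its squares over $l$ is $\det[I_{r_i-r_j}(2t)]$. Since $|\eta|=\sum r_i-\binom k2$, the displayed sum is $q^{-\binom k2}$ times the sum of the principal $k\times k$ minors of $A$. This equals $Y_k$.
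\end{proof}

For $0<\mu<2t$, define $\alpha\in(0,\pi)$ and $\Lambda$ by
\begin{equation}\label{eq.Lambda}
\mu=\frac{2t}\pi\big(\sin\alpha+(\pi-\alpha)\cos\alpha\big),\qquad
\Lambda(t,\mu)=\frac{t^2}\pi(\alpha-\sin\alpha\cos\alpha).
\end{equation}
The first expression decreases from $2t$ to $0$, so $\Lambda$ is well defined and smooth.

\begin{prop}\label{prop.P}
For $0<\mu<2t$, we have $\gamma^{-2}P(\gamma t,\gamma\mu)\to\Lambda(t,\mu)$ as $\gamma\to\infty$.
\end{prop}

\begin{proof}
First fix any $t,\mu>0$ and let $\eps\to0$. For each $m\ge1$, dominated convergence gives
\[
\eps\operatorname{tr}A^m=\eps\sum_{i_1,\dots,i_m\ge0}q^{i_1+\dots+i_m}I_{i_1-i_2}(2t)\cdots I_{i_m-i_1}(2t)
\longrightarrow\frac1{2\pi m}\int_{-\pi}^\pi e^{2mt\cos\vartheta}\,d\vartheta .
\]
As in \cite{KMS}, polynomial approximation then shows that
\begin{equation}\label{eq.szego}
\eps\sum_jg(a_j)\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi\int_0^\infty g(e^{2t\cos\vartheta-\xi})\,d\xi\,d\vartheta
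\end{equation}
whenever $g(a)/a$ is continuous on $[0,e^{2t}]$.

Put $Q(E)=\frac1{4\pi}\int_{-\pi}^\pi(2t\cos\vartheta-E)_+^2\,d\vartheta$. Given $\kappa>0$, let $E<2t$ solve $-Q'(E)=\kappa$, and let $k=\lfloor\kappa/\eps\rfloor$. By \eqref{eq.szego}, there are $(\kappa+o(1))/\eps$ eigenvalues above $e^E$, and $\eps\log(a_1\cdots a_k)\to E\kappa+Q(E)$. We also have
\[
a_1\cdots a_k\le e_k(a_1,a_2,\dots)\le e^{Ek}\prod_j(1+a_je^{-E}),\qquad
\int_\R\big(\log(1+e^z)-z_+\big)\,dz=\frac{\pi^2}6 .
\]
So every limit point of $\eps\log Y_k$ is within $\pi^2/6$ of $G(\kappa)=\kappa^2/2+E\kappa+Q(E)$. Let
\[
\Omega(t,\mu)=\sup_{\kappa>0}\big(G(\kappa)-\mu\kappa\big).
\]
The $Y_k$ are monotone, and $\eps\log Y_k$ is uniformly bounded. Therefore every limit point of $\eps\log\sum_ke^{-\mu k}Y_k$ is within $\pi^2/6$ of $\Omega(t,\mu)$. The product in Lemma~\ref{lem.growth} contributes at most another $\pi^2/6$. By \eqref{eq.riemann},
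\[
\Big|\,2\int_0^tP(t',\mu)\,\frac{dt'}{t'}-\Omega(t,\mu)\Big|\le\frac{\pi^2}3 .
\]
The function $\Omega$ is homogeneous of degree $2$. So for all $t>0$,
\[
2\int_0^t\gamma^{-2}P(\gamma t',\gamma\mu)\,\frac{dt'}{t'}\longrightarrow\Omega(t,\mu)\qquad(\gamma\to\infty).
\]
Since $P$ is monotone in $t$, difference quotients show that $\gamma^{-2}P(\gamma t,\gamma\mu)\to\frac t2\partial_t\Omega$ wherever this derivative exists.

It remains to compute the derivative. We have $G'(\kappa)=\kappa+E$, which is nonincreasing in $\kappa$ because $0<Q''\le1$. When $E=2t\cos\alpha$, we have $\kappa=\frac{2t}\pi(\sin\alpha-\alpha\cos\alpha)$. So for $\mu<2t$, the maximizing condition $\kappa+E=\mu$ is the first equation of \eqref{eq.Lambda}. There $\Omega=Q(E)-(\mu-E)^2/2$, and this expression is stationary in $E$. Hence
\[
\frac t2\,\partial_t\Omega=\frac t2\,\partial_tQ=\frac1{2\pi}\int_{-\alpha}^\alpha t\cos\vartheta\,(2t\cos\vartheta-E)\,d\vartheta=\Lambda(t,\mu).\qedhere
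\]
\end{proof}

Given $x\in(0,\sqrt2)$, take $\alpha$ and $d$ from \eqref{eq.J}, put $t^2=\pi(\pi-\alpha)/2d$, and take $\mu$ from \eqref{eq.Lambda}. We call $(t,\mu)$ the \emph{parameters of} $x$. Differentiating \eqref{eq.Lambda} gives
\begin{equation}\label{eq.grad}
-\partial_\mu\Lambda=\frac{t\sin\alpha}{\pi-\alpha}=\frac x2,\qquad
\frac t2\,\partial_t\Lambda=\Lambda+\frac{\mu x}4=\frac12 .
\end{equation}
Thus $\mu x=2-4\Lambda$. Also $J(x)=2\Lambda+2\log(tx)$. It follows that
\begin{equation}\label{eq.R}
R(x):=\mu x+2\Lambda-2\log t-2=2\log x-J(x).
\end{equation}
Our goal is to show that $N^{-1}\log\big(a(N,k)/N^N\big)\to R(x)$ when $k/\sqrt N\to x$.

\subsection{The asymptotic upper bound}

\begin{prop}\label{prop.upper}
Let $x\in(0,\sqrt2)$ have parameters $(t,\mu)$, and suppose that $k/\sqrt N\to x'<\infty$. Then
\[
\limsup_{N\to\infty}\frac1N\log\frac{a(N,k)}{N^N}\le R(x)+\mu(x'-x).
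\]
\end{prop}

\begin{proof}
Let $\delta>0$. In Lemma~\ref{lem.frame}, combine a bounded $\sigma$ with a frame having $D\le\delta$ and with $|h|<\delta$. By \eqref{eq.D}, all heights then lie in $(-1-2\delta,1+2\delta)$. Let $\mathcal C$ be the set of configurations of size $N$ in this band with $\lds\le k$. We have shown that
\begin{equation}\label{eq.up}
2\delta\,\Pr(D\le\delta)\,a(N,k)\le N!\,(N-1)!\,\Vol(\mathcal C).
\end{equation}
Put $\gamma=\sqrt N$. By \eqref{eq.XiP},
\[
\Vol(\mathcal C)\le(\gamma t)^{-2N}e^{\gamma\mu k}\,\Xi_{2+4\delta}(\gamma t,\gamma\mu)
\le(\gamma t)^{-2N}\exp\!\big(\gamma\mu k+(2+4\delta)P(\gamma t,\gamma\mu)\big).
\]
Apply Proposition~\ref{prop.P} and Stirling's formula, and then let $\delta\to0$.
\end{proof}

\subsection{The asymptotic lower bound}

Let $\gamma$ and $L$ be positive integers. A \emph{tile} is a configuration with heights in $[0,L)$, dilated by the factor $\gamma$. So a tile is invariant under translation by $(\gamma,\gamma)$, and its heights lie in $[0,\gamma L)$. Volumes of sets of tiles are measured after dilation. For a tile $\omega$, let $H_\omega(y)$ be the length of its longest decreasing sequence in $[0,\infty)\times(-\infty,y)$. The \emph{type} of $\omega$ is the restriction of $H_\omega$ to $\Z$. We write $o_*(1)$ for a quantity that tends to $0$ as $\gamma,L\to\infty$.

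\begin{lemma}\label{lem.tile}
Let $x_0\in(0,\sqrt2)$. There are integers
\[
n_0=\big(\tfrac12+o_*(1)\big)\gamma^2L,\qquad k_0=\big(\tfrac12x_0+o_*(1)\big)\gamma L,
\]
and a set $\mathcal T$ of tiles of a single type, each with $n_0$ points per period and $\lds=k_0$, such that $n_0^{-1}\log\Vol(\mathcal T)\ge R(x_0)+2-o_*(1)$.
\end{lemma}

\begin{proof}
Let $(t,\mu)$ be the parameters of $x_0$. By \eqref{eq.XiP} and Proposition~\ref{prop.P},
\[
(\gamma^2L)^{-1}\log\Xi_L(\gamma t',\gamma\mu')\to\Lambda(t',\mu')
\]
for all $(t',\mu')$ near $(t,\mu)$. Consider the probability measure whose normalizing constant is $\Xi_L(\gamma t,\gamma\mu)$. Chernoff's bound and \eqref{eq.grad} show that, under this measure, $|\omega|/\gamma^2L\to1/2$ and $\lds(\omega)/\gamma L\to x_0/2$ in probability. So some pair $(n_0,k_0)$ as in the statement has probability at least $(\gamma L)^{-C}$. After dilation, the configurations with these values have volume at least
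\[
t^{-2n_0}\exp\!\big(\gamma^2L\,(\Lambda+\mu x_0/2-o_*(1))\big).
\]
The function $H_\omega$ is nondecreasing. It vanishes for $y\le0$ and equals $k_0$ for $y\ge\gamma L+\gamma$. So there are at most $2^{\gamma L+\gamma+k_0}=e^{o_*(1)n_0}$ types. Keep a type of greatest volume, and use \eqref{eq.R}.
\end{proof}

\begin{lemma}\label{lem.glue}
Let $\omega_i\in\mathcal T$ for $i\in\Z$. For each $i$, take the points of $\omega_i$ with $0\le x<\gamma$ and translate them by $i(\gamma,\gamma+1)$; call the result \emph{column} $i$. The union of the columns has no decreasing sequence longer than $k_0$.
\end{lemma}

\begin{proof}
We claim that a decreasing sequence lying in columns $i,\dots,j$ and below the ordinate $i(\gamma+1)+y$ has length at most $H_{\omega_i}(y)$. We use induction on $j-i$, the case $j=i$ being clear.

Work in the coordinates of $\omega_i$. Let $y^*$ be the ordinate of the last point of the sequence in column $i$, or $y^*=y$ if there is no such point. By induction, the part of the sequence in later columns has length at most
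\[
H_{\omega_{i+1}}(y^*-\gamma-1)\le H_{\omega_{i+1}}(\lfloor y^*-\gamma\rfloor)=H_{\omega_i}(\lfloor y^*-\gamma\rfloor)\le H_{\omega_i}(y^*-\gamma).
\]
By periodicity, $\omega_i$ itself has a decreasing sequence of this last length in $[\gamma,\infty)\times(-\infty,y^*)$. Appending it to the part in column $i$ proves the claim.
\end{proof}

\begin{prop}\label{prop.lower}
If $k/\sqrt N\to x\in(0,\sqrt2)$, then
\[
\liminf_{N\to\infty}\frac1N\log\frac{a(N,k)}{N^N}\ge R(x).
\]
\end{prop}

\begin{proof}
Fix $x_0\in(x,\sqrt2)$. Fix large $\gamma$ and $L$, and take $\mathcal T,n_0,k_0$ from Lemma~\ref{lem.tile}. Put
\[
m'=\lfloor k/k_0\rfloor,\qquad m=\lceil N/(m'n_0)\rceil,\qquad N'=mm'n_0 .
\]
Then $m$ and $m'$ have order $\sqrt N$, and $0\le N'-N=O(\sqrt N)$.

A \emph{layer} is a union as in Lemma~\ref{lem.glue} in which $\omega_{i+m}=\omega_i$. It lies in a strip of slope $(\gamma+1)/\gamma$ and vertical width $\gamma L+1$. Stack $m'$ arbitrary layers in adjacent strips. Divide abscissas by $m\gamma$ and ordinates by $m(\gamma+1)$. We obtain a family $\mathcal F$ of configurations of size $N'$ with $\lds\le m'k_0\le k$. The $mm'$ tiles are chosen freely and occupy disjoint regions, so
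\[
\Vol(\mathcal F)=\Vol(\mathcal T)^{mm'}\big(m^2\gamma(\gamma+1)\big)^{-N'} .
\]
All heights lie in a fixed band of width $B=m'(\gamma L+1)/(m(\gamma+1))$. By the choice of $n_0$ and $k_0$,
\[
\lim_{N\to\infty}\frac{m^2\gamma(\gamma+1)}N=\frac{x_0^2}{x^2}+o_*(1),\qquad
\lim_{N\to\infty}B=\frac{2x^2}{x_0^2}+o_*(1).
\]
We take $\gamma$ and $L$ large enough that the second limit is less than $2$.

Every tile contributes exactly $n_0$ points, within a set of diameter $O(N^{-1/2})$. In each layer these sets are evenly spaced along both axes. Hence the abscissas and the ordinates are equidistributed modulo $1$ as $N\to\infty$, uniformly over $\mathcal F$. All layers have the same size, so the mean height is within $o(1)$ of the middle of the band. These properties survive the deletion of any $N'-N$ points per period.

After such a deletion, the frame given by Lemma~\ref{lem.frame} has $D=o(1)$. By \eqref{eq.D}, the associated affine permutation satisfies $|\sigma(i)-i|/N\le B/2+o(1)<1$. So it is counted by $a(N,k)$. The mean height and each deleted point range over sets of measure less than $2$. Therefore
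\[
\Vol(\mathcal F)\le\frac{2\,a(N,k)}{N!\,(N-1)!}\cdot\frac{2^{N'-N}}{(N'-N)!}\le\frac{4\,a(N,k)}{N!\,(N-1)!}\,.
\]
Stirling's formula and Lemma~\ref{lem.tile} now show that the lower limit in the proposition is at least $R(x_0)-2\log(x_0/x)-o_*(1)$. Let $\gamma,L\to\infty$, and then let $x_0\downarrow x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ld}]
By passing to subsequences, we may assume that $k/\sqrt N\to x\in[0,\infty]$. For $0<x<\sqrt2$, use \eqref{eq.R} and Propositions~\ref{prop.upper} and~\ref{prop.lower}.

For $x\ge\sqrt2$, the claim is that $a(N,k)=(2N/e)^Ne^{o(N)}$. The upper bound is \eqref{eq.total}. The lower bound holds because $a(N,k)$ is nondecreasing in $k$ and $R(\sqrt2\,-)=\log2-1$.

For $x=0$, the upper bound is \eqref{eq.crude}. For the lower bound, periodic extension embeds the ordinary permutations of size $N$ with $\lds\le k$ among those counted by $a(N,k)$. Let $m=\lfloor N/k\rfloor$. By the Robinson--Schensted correspondence, their number is at least the square of the number of standard tableaux of rectangular shape with $k$ rows of length $m$. By the hook formula, the number of these tableaux is at least
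\[
\frac{(mk)!}{m!^k}\binom{m+k}k^{-k}\ge k^{mk}(m+1)^{-k}\big(e(1+m/k)\big)^{-k^2}=k^Ne^{-o(N)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lln}]
Let $x'<x<\sqrt2$. By Proposition~\ref{prop.lower} and \eqref{eq.total}, $R(x)\le\log2-1$. Since $\mu>0$, Proposition~\ref{prop.upper} shows that $\Pr(\lds(\sigma)\le x'\sqrt N)$ is exponentially small in $N$.

For the upper tail, fix $\eta>0$ and $\delta_0>0$, and put $\delta=\delta_0/\sqrt N$. By Donsker's theorem, $\Pr(D\le\delta)$ is bounded away from $0$. Let $p_N$ be the probability that $N$ independent uniform points per period, in a band of width $2+4\delta$, have $\lds>(\sqrt2+\eta)\sqrt N$. The argument for \eqref{eq.up}, together with \eqref{eq.total}, gives
\[
\Pr\big(\lds(\sigma)>(\sqrt2+\eta)\sqrt N\big)=O\big(e^{2\delta_0\sqrt N}p_N\big).
\]
Since $\delta_0$ is arbitrary, it suffices to show that $p_N\le e^{-c_\eta\sqrt N}$ for large $N$, with $c_\eta>0$ depending only on $\eta$.

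Split a decreasing sequence at the middle height of the band, and fix a small $\eta'>0$. Up to periodicity, each half lies in one of a bounded number of fixed axis-parallel rectangles whose two side lengths add up to at most $1+\eta'$. Such a rectangle has area at most $(1+\eta')^2/4$ and contains at most one translate of each point. Except with probability exponentially small in $N$, its points can be enlarged to a uniform sample of $\lfloor(1+\eta')^3N/8\rfloor$ points of the rectangle. For $m$ uniform points in a rectangle, the probability of a decreasing sequence longer than $(2+\eta')\sqrt m$ is exponentially small in $\sqrt m$ \cite{Sep,DZ}. For small $\eta'$, the two halves then have total length at most $(\sqrt2+\eta)\sqrt N$, as required.
\end{proof}

\end{document}
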